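# Colligative properties of solutions: Coulomb matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the limiting laws of dilute solutions from the many-body Coulomb Hamiltonian with quantum electrons and classical point nuclei. The solvent may be any substance containing hydrogen, at any positive temperature and any fugacities, and the solutes may be any chemical elements. We show that, to first order in the solute fugacities, the infinite-volume pressure is that of an ideal solution, maximized over the phases of the solvent. This yields the laws of van 't Hoff and Henry. At first-order transitions of the solvent it yields the formulas for freezing-point depression and vapor-pressure lowering, and an interval of phase separation at fixed concentration. No assumption is made on the correlations or the structure of the solvent.

## 1. Introduction

### 1.1 Motivation

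A small amount of a foreign substance changes the thermodynamics of a solvent in a way that depends on the number of dissolved particles and not on their nature. Let $c$ be their number per unit volume and $x$ their number per molecule of solvent, and set Boltzmann's constant to one. To first order in the concentration, one observes the following.

1. The osmotic pressure equals $Tc$ (*van 't Hoff's law*), and $c$ is proportional to the fugacity of the solute (*Henry's law*).
2. A transition of the solvent at temperature $T_0$, with latent heat $\ell$ per molecule, is displaced by $-T_0^2(x^+-x^-)/\ell$. Here $\pm$ refer to the high- and low-temperature phases. This is *freezing-point depression* or *boiling-point elevation*, and its isothermal version is *Raoult's law*.
3. If the total amount of solute is fixed, the transition is spread over an interval, in which the system passes gradually from one phase to the other.

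These *colligative* laws date from the nineteenth century. Their standard derivations [16, 22] treat distant solute particles as independent, or expand in the solute fugacity before taking the thermodynamic limit. Either step presupposes control of the correlations transmitted by the solvent, which is unavailable for real liquids and crystals.

Alexander, Biskup and Chayes [1, 2] obtained rigorous versions of (2) and (3) for a lattice model. Their solvent is an Ising ferromagnet, and their salt particles do not interact with each other apart from exclusion. They expected the conclusions to hold for general solutions, but considered a realistic model of salt water inaccessible to proof.

For matter with Coulomb forces one knows stability [8, 19, 20] and the existence of thermodynamic limits [12, 18]. Ideal-gas behavior has been proved when the *whole* system is dilute [6, 9]. Screening and the Debye–Hückel law have been proved for classical ions in a structureless medium [5, 15]. We know of no earlier proof of (1)–(3) in which a dense solvent is itself made of electrons and nuclei.

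This paper gives such a proof. It covers, for example, sodium chloride in water, ice or steam. The laws turn out not to require a description of the phases, and they hold even at critical points. We do not prove that water freezes. We prove that, wherever the pure solvent has a first-order transition, the solute acts on it as the classical formulas predict.

### 1.2 General Hamiltonian

The system consists of electrons at positions $y_i$ and nuclei of finitely many species. Each species $a$ has a charge $Z_a\ge1$ and belongs either to the set $\mathcal A$ of *solvent* species or to the set $\mathcal S$ of *solute* species. Let $p$ run over all particles, with positions $x_p$ and charges $q_p$, where $q_p=-1$ for an electron. The Hamiltonian is

$$
H=\sum_i(-\Delta_{y_i})+\frac12\sum_{p\ne p'}\frac{q_pq_{p'}}{|x_p-x_{p'}|}.\tag{1.1}
$$

The electrons are spin-$\frac12$ fermions and are treated exactly. The nuclei are classical, as in first-principles molecular dynamics, and our argument uses this in an essential way. Molecules, ions and dielectric constants are not put in by hand. Our one hypothesis is arithmetical:

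**(H)** *Each solute charge is a sum of solvent charges, with repetitions allowed.*

For integer charges, (H) holds as soon as the solvent contains hydrogen. For salt water, $\mathcal A=\{\mathrm H,\mathrm O\}$ and $\mathcal S=\{\mathrm{Na},\mathrm{Cl}\}$.

### 1.3 Reduction to solvent variables

In the model of [1] the salt can be summed out exactly, and the result is a shift of the magnetic field. For (1.1) there is no exact reduction, but there is an approximate one.

To the rest of the system, a sodium nucleus is nearly indistinguishable from eleven protons in a tiny cube of side $r$. Such clusters occur in pure water. They are extremely rare, but their density is positive and independent of the sodium fugacity $z$. As $z\downarrow0$, they therefore outnumber the sodium nuclei. Adding sodium then has almost the same effect as slightly increasing the weight of each cluster. This multiplies the Gibbs weight of the *pure solvent* by $e^{zQ}$, where $Q$ is a weighted count of clusters.

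The relation between coincident particles and a single fused particle is known in the theory of fluids and plasmas as the *zero-separation theorem* [13, 14, 26]. We prove a version with error $O(r^{1/5})$, uniformly in the volume, and use it to eliminate the solute. Most of our work goes into this uniformity, which requires bounds on the local electric potential and the local electron density.

### 1.4 Heuristic derivations and outline

Consider one solute, and let $P(z)$ be the pressure divided by $T$. Since $c=zP'(z)$, statement (1) amounts to

$$
P(z)=P(0)+kz+o(z),\qquad 0<k<\infty.\tag{1.2}
$$

In a finite box this is trivial, but the expansion there concerns fugacities at which the box is typically free of solute. In infinite volume, general principles give only convexity in $\log z$. That is not enough, even together with two-sided bounds on $P'$, as the function $z(2+\frac12\sin\log z)$ shows.

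The reduction of Section 1.3 supplies the missing property. A pressure defined with the weight $e^{zQ}$ is convex in $z$ itself, so it has a one-sided derivative at zero whatever the solvent does. Letting $z\downarrow0$ and then $r\downarrow0$ gives (1.2). The convexity is joint in $z$ and the parameters of the solvent, and this leads to (2) and (3).

Section 2 defines the model and states the results. The consequences for the phase diagram are in Section 2.3. The uniform zero-separation estimate is proved in Sections 3.1 and 3.2, and the main theorems in Section 3.3.

## 2. Rigorous results

### 2.1 The model

Let $\Lambda=(0,L)^3$ with $L\in\mathbb N$. A nucleus $\xi$ is specified by a position $x_\xi\in\Lambda$ and a species. We write $d\xi$ for Lebesgue measure times counting measure. Finite sets $X$ of nuclei are integrated according to

$$
\int F(X)\,dX=\sum_{n\ge0}\frac1{n!}\int F(\{\xi_1,\dots,\xi_n\})\,d\xi_1\cdots d\xi_n .
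$$

This measure satisfies

$$
\int\sum_{\xi\in X}F(\xi,X\setminus\xi)\,dX=\iint F(\xi,X)\,d\xi\,dX.\tag{2.1}
$$

Given $X$, let $H(X)$ be the operator (1.1) on the fermionic Fock space over $L^2(\Lambda;\mathbb C^2)$, with Dirichlet boundary conditions. Write $N$ for the number of electrons and $\mathsf T$ for their kinetic energy.

The parameters of the solvent are

$$
\theta=\bigl(\beta,(\alpha_a)_{a\in\mathcal A}\bigr)\in(0,\infty)\times\mathbb R^{\mathcal A},
$$

where $\beta=1/T$ and $z_a=e^{\alpha_a}$ is the fugacity of species $a$. The solute fugacities are $z=(z_j)_{j\in\mathcal S}\in[0,\infty)^{\mathcal S}$. The momentum integrals of the nuclei are absorbed in the fugacities. As bulk matter is neutral, we normalize the chemical potential of the electrons to zero. Set

$$
P_L(\theta,z)=\frac1{L^3}\log\int\prod_{\xi\in X}z_\xi\;\operatorname{Tr}e^{-\beta H(X)}\,dX.\tag{2.2}
$$

Stability of matter [8, 19, 20] states that, for a constant $C$ depending only on the charges,

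$$
H(X)\ge\tfrac12\mathsf T-C(N+|X|).\tag{2.3}
$$

Hence $P_L$ is locally bounded, uniformly in $L$. It is also convex in $\theta$ and the logarithms of the nonzero $z_j$. Every sequence $L\to\infty$ therefore has a subsequence along which $P_L$ converges pointwise. We let $P$ be *any* such limit, so uniqueness of the limit plays no role. The pressure is $\mathsf p=P/\beta$, and $P_0(\theta)=P(\theta,0)$ describes the pure solvent.

For $z\in(0,\infty)^{\mathcal S}$, we call $(\theta,z;u,c)$ an *equilibrium point* if $(u,c)$ is a subgradient of $P$ in the variables $(\theta,\log z)$. Explicitly, for all $\theta'$ and all positive $z'$,

$$
P(\theta',z')\ge P(\theta,z)+u\cdot(\theta'-\theta)+\sum_jc_j\log\frac{z_j'}{z_j}.\tag{2.4}
$$

Here $u=(-e,(\rho_a)_{a\in\mathcal A})$, where $e$ is the density of the energy (1.1) and the $\rho_a$ are the densities of the solvent nuclei. The $c_j$ are the solute concentrations. Every limit of the finite-volume mean densities along our subsequence satisfies (2.4). Coexisting phases correspond to different pairs $(u,c)$ with the same $(\theta,z)$.

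Similarly, the subdifferential $\partial P_0(\theta)$ is the set of equilibrium densities of the pure solvent. For vectors of parameters or densities, $|\cdot|$ denotes the $\ell^1$ norm. Thus $|c|$ is the total concentration.

### 2.2 Main theorems

We assume (H) throughout and fix an arbitrary $\theta_0$, with inverse temperature $\beta_0=1/T_0$ and pressure $\mathsf p_0=T_0P_0(\theta_0)$.

**Theorem 2.1.** *There is a compact convex set $\mathscr K\subset\partial P_0(\theta_0)\times(0,\infty)^{\mathcal S}$, whose first projection is all of $\partial P_0(\theta_0)$, such that*

$$
P(\theta,z)=P_0(\theta_0)+\max_{(u,k)\in\mathscr K}\bigl[u\cdot(\theta-\theta_0)+k\cdot z\bigr]+o\bigl(|\theta-\theta_0|+|z|\bigr)\tag{2.5}
$$

*as $(\theta,z)\to(\theta_0,0)$.*

A point $(u,k)\in\mathscr K$ represents a phase of the solvent, or a mixture of phases, together with its Henry coefficients $k_j$. The term $k\cdot z$ is the contribution of an ideal gas of solute particles in that phase. The coefficients $k_j$ are not explicit, but they drop out when fugacities are replaced by concentrations.

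**Theorem 2.2.** *Consider equilibrium points with $\theta\to\theta_0$ and $c\to0$. Then the ratios $c_j/z_j$ stay bounded away from zero and infinity, and*

$$
P(\theta,z)-P_0(\theta_0)=u\cdot(\theta-\theta_0)+|c|+o\bigl(|\theta-\theta_0|+|c|\bigr).\tag{2.6}
$$

*In particular, the following hold for $\theta=\theta_0$.*

1. *(van 't Hoff's law) The osmotic pressure satisfies $\mathsf p-\mathsf p_0=T_0|c|\,(1+o(1))$.*
2. *(Henry's law) If there is one solute species, then $c/z\to\max\{k:(u,k)\in\mathscr K\}$.*

The difference $\mathsf p-\mathsf p_0$ is the osmotic pressure because a membrane permeable to the solvent equalizes $\theta$. Note that $|c|$ counts foreign nuclei, so for sodium chloride we obtain the van 't Hoff factor $2$.

We next prescribe the concentrations, as in [1]. The densities of the solvent are then selected by a variational principle.

**Theorem 2.3.** *For all $\theta$ near $\theta_0$ and all small $c\in(0,\infty)^{\mathcal S}$, there is an equilibrium point with these values of $\theta$ and $c$. Let $(\theta_n,z_n;u_n,c_n)$ be equilibrium points such that*

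$$
c_n\to0,\qquad \frac{c_n}{|c_n|}\to\bar c\in(0,\infty)^{\mathcal S},\qquad\frac{\theta_n-\theta_0}{|c_n|}\to\vartheta.\tag{2.7}
$$

*Then the sequence $\bigl(u_n,(c_{n,j}/z_{n,j})_j\bigr)$ is bounded. Each of its limit points lies in $\mathscr K$ and maximizes*

$$
(u,k)\mapsto u\cdot\vartheta+\sum_j\bar c_j\log k_j\tag{2.8}
$$

*over $\mathscr K$.*

**Remark 1.** These are limiting laws. The proofs give no rate for the error terms, and so do not say how small $c$ must be in a given solvent.

### 2.3 Phase diagram

We first locate the coexistence points of the solution. Choose a solvent species $a_0$ by which to count molecules, such as oxygen in water. Keep the other solvent fugacities at their values in $\theta_0$.

**Theorem 2.4.** *Under this convention, let $(\theta_n,z_n)\to(\theta_0,0)$, with temperatures $T_n$ and pressures $\mathsf p_n$. Let $(\theta_n,z_n;u_n^\pm,c_n^\pm)$ be equilibrium points with $u_n^\pm\to(-e^\pm,\rho^\pm)$. Then $\rho_{a_0}^\pm>0$. Put*

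$$
v^\pm=1/\rho^\pm_{a_0},\qquad x_n^\pm=v^\pm|c_n^\pm|,\qquad\ell=v^+(e^++\mathsf p_0)-v^-(e^-+\mathsf p_0).
$$

1. *If $\ell\ne0$ and $\mathsf p_n=\mathsf p_0$, then*

$$
T_n-T_0=-\frac{T_0^2}{\ell}\,(x_n^+-x_n^-)+o(x_n^+).\tag{2.9}
$$

2. *If $v^+\ne v^-$ and $T_n=T_0$, then*

$$
\mathsf p_n-\mathsf p_0=\frac{T_0}{v^+-v^-}\,(x_n^+-x_n^-)+o(x_n^+).\tag{2.10}
$$

When the two phases have the same chemical composition, $\ell$ is the latent heat per molecule. With $+$ for water and $-$ for ice, (2.9) is the law of freezing-point depression. With $+$ for steam and $-$ for water, it is the law of boiling-point elevation. In the latter case (2.10) is Raoult's law. It takes the familiar form $\Delta\mathsf p/\mathsf p_0\approx-x^-$ when the vapor is nearly ideal and nearly free of solute.

Our last result assumes a transition only for the *pure* solvent. Suppose that $\partial P_0(\theta_0)$ is a nondegenerate segment, consisting of the points $u(\lambda)=(1-\lambda)u^-+\lambda u^+$ with $\lambda\in[0,1]$. In the setting of (2.7), define the rescaled distance from the transition and the mean solubility by

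$$
\tau=\vartheta\cdot(u^+-u^-),\qquad \mathfrak s(\lambda)=\max\Bigl\{\prod_jk_j^{\bar c_j}:(u(\lambda),k)\in\mathscr K\Bigr\}.
$$

**Proposition 2.5.** *If $\tau\ne0$, then $u_n\to u(\lambda(\tau))$, where $\lambda(\tau)$ is the unique maximizer of $\lambda\tau+\log\mathfrak s(\lambda)$. The function $\lambda(\tau)$ is continuous and nondecreasing on $\mathbb R\setminus\{0\}$. If $\mathfrak s(1)>\mathfrak s(0)$, then $0<\lambda(\tau)<1$ throughout the nonempty interval*

$$
1-\frac{\mathfrak s(1)}{\mathfrak s(0)}<\tau<\frac{\mathfrak s(0)}{\mathfrak s(1)}-1,\tag{2.11}
$$

*which consists of negative numbers.*

Thus, if salt is more soluble in water than in ice, the densities are those of a proper mixture of the two over a range of width of order $|c|$. This range lies on the ice side of the pure transition.

If $\mathscr K$ is the segment joining two points $(u^\pm,k^\pm)$, put $c_j^\pm=k_j^\pm z_j$. The stationarity condition for (2.8) then reads $(\theta-\theta_0)\cdot(u^+-u^-)\approx|c^-|-|c^+|$. This is the counterpart of the relation $2h\approx q_--q_+$ of [1].

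## 3. Proofs

Besides (2.3), we use Hardy's inequality, the Peierls–Bogoliubov inequality and standard interior elliptic estimates [11]. We also use the Lieb–Thirring inequality [19, 20]: if $0\le\gamma\le1$ on $L^2(\mathbb R^3;\mathbb C^2)$ has density $\rho_\gamma$, then

$$
\int\rho_\gamma^{5/3}\le C\operatorname{Tr}(-\Delta)\gamma.\tag{3.1}
$$

### 3.1 Preliminaries

We need a slightly larger class of ensembles. Call a measurable function $Q(X)$ *admissible* if $|Q(X\cup\xi)-Q(X)|\le1$ for all $X$ and $\xi$. A *test charge* is a finite sum $\nu$ of positive point masses in $\Lambda$. Let $U_\nu=|\cdot|^{-1}*\nu$ be its potential, and let

$$
\phi(y)=\sum_p\frac{q_p}{|y-x_p|}
$$

be the potential of the electrons and the nuclei in $X$. The test charge is never counted among the particles. Define

$$
H_\nu(X)=H(X)+\int\phi\,d\nu,\qquad W_\nu(X)=\operatorname{Tr}e^{-\beta H_\nu(X)},
$$

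$$
\pi(X)=e^{Q(X)}\prod_{\xi\in X}z_\xi,\qquad\Xi(\nu)=\int\pi(X)W_\nu(X)\,dX .
$$

We write $\langle\cdot\rangle_X$ for the Gibbs state of $H_\nu(X)$. Its average over $X$, with probability density $\pi W_\nu/\Xi(\nu)$, is denoted by $\langle\cdot\rangle$. The main estimate is the following.

**Theorem 3.1.** *Let $\Theta$ be a compact set of solvent parameters and let $M<\infty$. There are $C$ and $L_0$ such that the following hold for all $L\ge L_0$, $\theta\in\Theta$, $z\in[0,1]^{\mathcal S}$, all admissible $Q$, and all test charges $\nu$ of total mass $Z\le M$.*

1. *$C^{-1}\le\Xi(\nu)/\Xi(0)\le C$.*
2. *The mean density of nuclei in $\langle\cdot\rangle$ is at most $C$ throughout $\Lambda$.*
3. *If $\nu$ is supported within distance $r\le1$ of $x\in\Lambda$, then*

$$
|\log\Xi(\nu)-\log\Xi(Z\delta_x)|\le Cr^{1/5}.
$$

For the classical one-component plasma, local bounds at all temperatures are due to Armstrong and Serfaty [3] and Thoma [25]. Here there are charges of both signs and the Pauli principle must be used. We bound the local energy in terms of the square of the potential by removing particles. We then bound the square of the potential by inserting particles.

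Until the end of Section 3.2, constants depend only on $\Theta$, $M$ and the species, unless a subscript indicates otherwise. We have $\pi(X\cup\xi)\le C\pi(X)$ for all $\xi$, and $\pi(X)\le C\pi(X\cup\xi)$ if $\xi$ is a solvent nucleus.

By (2.3) and Hardy's inequality, $H_\nu\ge\frac14\mathsf T-C(N+|X|)$. For fixed $L$, it follows that $X$ has probability density at most $C_L^{|X|+1}$ and that $\langle(1+\mathsf T)(N+|X|)^n\rangle<\infty$ for every $n$. Using Hardy's inequality again, $\sum_{p\ne p'}|x_p-x_{p'}|^{-1}$ has finite expectation. These facts justify the absorption of terms and the interchanges of sums and integrals below.

We localize with a weight that is harmonic near and outside the walls, where particles cannot be inserted. Let $\Lambda^\circ$ be the set of points of $\Lambda$ at distance more than $2$ from $\partial\Lambda$.

**Lemma 3.2.** *Let $\kappa\in(0,1]$. For $L\ge L_0(\kappa)$ and $x\in\Lambda$, there is a positive $C^1$ function $w$ on $\mathbb R^3$, vanishing at infinity, such that*

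$$
w(x)=1,\qquad|\nabla w|\le w,\qquad|\Delta w|\le\kappa w\mathbf 1_{\Lambda^\circ},\qquad|w|:=\int_\Lambda w\le C_\kappa .
$$

*Proof.* Let $R\ge1$ and $L\ge10R$. Let $\Omega$ be the set of points of $\Lambda/R$ at distance more than $2$ from its boundary. Choose a unit ball $B\subset\Omega$ whose center is within distance $6$ of $x/R$. Let $w_0$ be the solution of

$$
(-\Delta+\mathbf 1_\Omega)w_0=\mathbf 1_B
$$

that vanishes at infinity. By the maximum principle,

$$
(1-\Delta)^{-1}\mathbf 1_B\le w_0\le(-\Delta)^{-1}\mathbf 1_B .
$$

So $w_0$ is bounded below by a positive absolute constant on $B$ and at $x/R$. Therefore $|\Delta w_0|\le Cw_0\mathbf 1_\Omega$. Harnack's inequality and the interior gradient estimate give $|\nabla w_0|\le Cw_0$.

The function $w_0$ is positive and is the Newtonian potential of $\mathbf 1_B-w_0\mathbf 1_\Omega$. Its behavior at infinity forces $\int_\Omega w_0\le|B|$. The gradient bound then gives $\int_{\Lambda/R}w_0\le C$. Now take $w(y)=w_0(y/R)/w_0(x/R)$, with $R$ large depending on $\kappa$. ∎

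Fix such a weight and put $\chi=\sqrt w$. The value of $\kappa$ will be chosen at the end. Until then, *constants do not depend on $\kappa$*. We will often use that $w(y)\le e^{|y-y'|}w(y')$.

Define the nearest-neighbor distances

$$
r_i=\tfrac12\min\Bigl\{1,\min_{p\ne i}|y_i-x_p|\Bigr\},\qquad D_\xi=\min\Bigl\{1,\min_{\xi'\in X\setminus\xi}|x_\xi-x_{\xi'}|\Bigr\}.
$$

In $r_i$ the minimum runs over all other particles, and in $D_\xi$ only over nuclei. Our local observables are

$$
\mathcal N_{\rm e}=\sum_iw(y_i),\qquad\mathcal N_{\rm n}=\sum_\xi w(x_\xi),\qquad\mathcal N=\mathcal N_{\rm e}+\mathcal N_{\rm n},
$$

$$
\mathcal R_{\rm e}=\sum_i\frac{w(y_i)}{r_i},\qquad\mathcal R_{\rm n}=\sum_\xi\frac{w(x_\xi)}{D_\xi},
$$

$$
\mathcal T=\sum_i\chi(y_i)(-\Delta_{y_i})\chi(y_i),\qquad\mathcal V=\sum_{p\ne p'}\frac{w(x_p)\,q_pq_{p'}}{|x_p-x_{p'}|}.
$$

Let $\rho_{\rm e}$ be the mean electron density in $\langle\cdot\rangle$.

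**Lemma 3.3.** *For every $\epsilon>0$,*

$$
\int w\rho_{\rm e}^{5/3}\le C\langle\mathcal T+\mathcal N_{\rm e}\rangle,\qquad\langle\mathcal N_{\rm e}\rangle\le\epsilon\langle\mathcal T\rangle+C_\epsilon|w|,\qquad\langle\mathcal R_{\rm e}\rangle\le\epsilon\langle\mathcal T\rangle+C_\epsilon\langle\mathcal N\rangle.
$$

*Proof.* Consider any fermionic state, with one-body density matrix $\gamma$ and density $\rho$. Let $\omega_l$, $l\in\mathbb Z^3$, be the translates of a smooth, nonnegative, compactly supported function, with $\sum_l\omega_l^2=1$. Let $w_l$ be the maximum of $w$ on the support of $\omega_l$. Applying (3.1) to $\omega_l\chi\gamma\chi\omega_l/w_l$ gives

$$
\int\omega_l^{10/3}w\rho^{5/3}\le C\operatorname{Tr}(-\Delta)\,\omega_l\chi\gamma\chi\omega_l .
$$

Summing over $l$ with the IMS localization formula proves the first inequality, for any such state. The second follows from the first and $\rho\le\epsilon\rho^{5/3}+C_\epsilon$.

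For a fixed finite set $Y$, let $d_Y=\min\{1,\operatorname{dist}(\cdot,Y)\}$. Since $|y|^{-5/2}$ is locally integrable, Young's inequality gives

$$
\int\frac{w\rho}{d_Y}\le\int w\rho+\epsilon\int w\rho^{5/3}+C_\epsilon\sum_{y\in Y}w(y).\tag{3.2}
$$

We now split the electrons into two groups, as in [17]. Given $X$, an $N$-electron wave function and $I\subset\{1,\dots,N\}$, freeze the variables outside $I$. The wave function is antisymmetric in the remaining ones. Apply (3.2) and the first inequality, with $Y$ consisting of the nuclei and the frozen electrons. Integrating over the frozen variables yields the form inequality

$$
\sum_{i\in I}\frac{w(y_i)}{d_Y(y_i)}\le C\epsilon\,\mathcal T+C_\epsilon\mathcal N .
$$

Average over a uniformly random $I$. With probability at least $1/4$, electron $i$ lies in $I$ and its nearest particle lies in $Y$. This proves the third inequality. ∎

The next lemma is a weighted relative of the electrostatic inequalities of Baxter [4] and Lieb and Yau [21]. It uses Onsager's smearing of charges [23], with radii set by nearest-neighbor distances as in [3].

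Let $A=30\max_aZ_a^2$. Put $R_i=r_i$ for electrons and $R_\xi=AD_\xi$ for nuclei. Let $\sigma_p$ be the uniform probability measure on the ball $B(x_p,R_p)$, and let $\tilde\phi$ be the potential of $\tilde\sigma=\sum_pq_p\sigma_p$. Fix a smooth radial probability density $\eta$ supported in the open unit ball, and set

$$
\mathcal E=\int_{\mathbb R^3}w|\nabla\tilde\phi|^2,\qquad\mathcal P=\int_{\Lambda^\circ}w\,(\eta*\phi)^2 .
$$

**Lemma 3.4.** *For every configuration of distinct particles,*

$$
\int w(\phi-\tilde\phi)^2\le C\mathcal N,\qquad\int_{\Lambda^\circ}w\tilde\phi^2\le C(\mathcal E+\mathcal N+\mathcal P).\tag{3.3}
$$

*If $\kappa$ is small enough, then also*

$$
\mathcal V\ge\frac{\mathcal E}{8\pi}+\frac{\mathcal R_{\rm n}}4-C(\mathcal R_{\rm e}+\mathcal N)-C\kappa\mathcal P.\tag{3.4}
$$

*Proof.* Let $f_p=|\cdot|^{-1}*(\delta_{x_p}-\sigma_p)$ and $f=\sum_pq_pf_p=\phi-\tilde\phi$. By Newton's theorem, $f_p$ vanishes outside $B(x_p,R_p)$ and

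$$
\max\Bigl\{0,\frac1{|y-x_p|}-\frac3{2R_p}\Bigr\}\le f_p(y)\le\frac1{|y-x_p|}.
$$

The balls around the electrons are disjoint and contain no nuclei. Those around the nuclei may overlap, but for $s=1,3$ we have

$$
\sum_\xi\frac{\mathbf 1\{|y-x_\xi|<R_\xi\}}{|y-x_\xi|^s}\le C\,\frac{\mathbf 1\{\operatorname{dist}(y,X)<A\}}{\operatorname{dist}(y,X)^s}.\tag{3.5}
$$

Indeed, the contributing nuclei with $t\le|y-x_\xi|<2t$ are $t/A$-separated, so there are at most $C$ of them. Summing over dyadic $t$ proves (3.5).

It follows that $f(y)^2\le C\sum_p|y-x_p|^{-2}\mathbf 1\{|y-x_p|<A\}$, which gives the first bound in (3.3). For the second, write

$$
\tilde\phi=\eta*\phi-\eta*f+(\tilde\phi-\eta*\tilde\phi).
$$

Since $w$ varies by a bounded factor over unit distances, $\int w(\eta*f)^2\le C\int wf^2$ and $\int w(\tilde\phi-\eta*\tilde\phi)^2\le C\mathcal E$. This proves (3.3).

Next let $\sigma=\sum_pq_p\delta_{x_p}$. Splitting each Coulomb kernel into its smeared part and $f_{p'}$ gives

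$$
\mathcal V=\int w\tilde\phi\,d\sigma-\sum_p\frac{3w(x_p)q_p^2}{2R_p}+\sum_{p\ne p'}w(x_p)q_pq_{p'}f_{p'}(x_p).\tag{3.6}
$$

We have $-\Delta\tilde\phi=4\pi\tilde\sigma$ and $-\Delta f=4\pi(\sigma-\tilde\sigma)$. Integration by parts therefore yields

$$
\int w\tilde\phi\,d\sigma=\frac{\mathcal E}{4\pi}-\frac1{8\pi}\int\tilde\phi^2\Delta w-\frac1{4\pi}\int f\bigl(2\nabla w\cdot\nabla\tilde\phi+\tilde\phi\Delta w\bigr)+\int wf\,d\tilde\sigma .\tag{3.7}
$$

There are no terms at infinity, because $w$ and $\nabla w$ tend to zero. By Lemma 3.2, the Cauchy–Schwarz inequality and (3.3), the two middle terms have total absolute value at most

$$
\frac{\mathcal E}{16\pi}+C\mathcal N+C\kappa(\mathcal E+\mathcal P).
$$

In the last term of (3.7), only pairs of opposite charges contribute negatively. On $B(y_i,r_i)$ we have $\operatorname{dist}(\cdot,X)\ge r_i$. On this ball, (3.5) shows that $\sum_\xi f_\xi\le C/r_i$ and that $\sum_\xi\sigma_\xi$ has density at most $C/r_i^3$. Since $\int f_i\le Cr_i^2$, we obtain $\int wf\,d\tilde\sigma\ge-C\mathcal R_{\rm e}$. By the same bound on $\sum_\xi f_\xi$, pairs of opposite charges contribute at least $-C\mathcal R_{\rm e}$ to the last sum in (3.6).

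The other terms of that sum are nonnegative. For each $\xi$ with $D_\xi<1$, keep the term in which $p'=\xi$ and $p$ is a nearest nucleus. It is at least

$$
e^{-1}\Bigl(1-\frac3{2A}\Bigr)\frac{w(x_\xi)}{D_\xi}\ge\frac{w(x_\xi)}{3D_\xi}.
$$

These terms add up to at least $\frac13(\mathcal R_{\rm n}-\mathcal N_{\rm n})$. Finally, the sum of self-energies in (3.6) is at most $\frac1{20}\mathcal R_{\rm n}+\frac32\mathcal R_{\rm e}$. Collecting terms gives (3.4) for small $\kappa$. ∎

### 3.2 Proof of Theorem 3.1

Equilibrium enters through an elementary form of the energy–entropy balance inequality [10, 24]. Let $\psi$ be an eigenvector of $H_\nu(X)$ with eigenvalue $E$, and let $H'$ be another Hamiltonian. Suppose that $\mathsf A\psi$ lies in the form domain of $H'$. The inequality $t\le e^t$ gives, for every real $s$,

$$
e^{-\beta E}\bigl(\mathsf A\psi,(\beta E-\beta H'-s)\mathsf A\psi\bigr)\le e^{-s}\bigl(\mathsf A\psi,e^{-\beta H'}\mathsf A\psi\bigr).\tag{3.8}
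$$

We always sum (3.8) over an orthonormal eigenbasis with definite electron numbers.

We also use that, for a real Lipschitz function $G$ of the electron positions,

$$
\bigl(G\psi,(H_\nu(X)-E)G\psi\bigr)=\bigl(\psi,|\nabla G|^2\psi\bigr).\tag{3.9}
$$

This follows by testing the eigenvalue equation against $G^2\psi$. The function $G$ need not be symmetric.

**Lemma 3.5.** *For every $b>0$,*

$$
\bigl\langle\tfrac14\mathcal T+\mathcal V+b\,\mathcal N_{\rm n}\bigr\rangle\le C\langle\mathcal N_{\rm e}\rangle+C_b|w|,
$$

*where $C$ does not depend on $b$.*

*Proof.* Let $V_p$ be the interaction of particle $p$ with all other particles and with $\nu$.

To remove a nucleus $\xi\in X$, use (3.8) with $\mathsf A=1$, $H'=H_\nu(X\setminus\xi)$ and $s=-\beta b$. This gives

$$
\beta W_\nu(X)\langle V_\xi+b\rangle_X\le e^{\beta b}W_\nu(X\setminus\xi).
$$

Multiply by $w(x_\xi)\pi(X)$, sum over $\xi$ and integrate over $X$. By (2.1),

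$$
\Bigl\langle\sum_\xi w(x_\xi)(V_\xi+b)\Bigr\rangle\le C_b|w|.\tag{3.10}
$$

To remove an electron, let $e_l$ be an orthonormal eigenbasis of the Dirichlet operator $-\Delta$ on $L^2(\Lambda;\mathbb C^2)$, with eigenvalues $t_l$. Let $\mathsf A_l$ be the annihilation operator of $\chi e_l$. For an $N$-electron eigenvector $\psi$, Parseval's identity gives $\sum_lt_l\|\mathsf A_l\psi\|^2=(\psi,\mathcal T\psi)$ and

$$
\sum_l\bigl(\mathsf A_l\psi,(H_\nu+t_l-E)\mathsf A_l\psi\bigr)=N\bigl(\chi(y_1)\psi,(H_\nu-V_1-E)\chi(y_1)\psi\bigr).
$$

By (3.9), the right-hand side is the expectation of $\sum_i\bigl(|\nabla\chi(y_i)|^2-w(y_i)V_i\bigr)$ in $\psi$.

Apply (3.8) with $\mathsf A=\mathsf A_l$, $H'=H_\nu(X)$ and $s=\beta t_l/2$, and sum over $l$. Since $\mathsf A_l\mathsf A_l^*\le\|\chi e_l\|^2$,

$$
\beta\Bigl\langle\tfrac12\mathcal T+\sum_i\bigl(w(y_i)V_i-|\nabla\chi(y_i)|^2\bigr)\Bigr\rangle_X\le\sum_le^{-\beta t_l/2}\|\chi e_l\|^2\le C|w|.\tag{3.11}
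$$

The last step holds because the Dirichlet heat kernel is bounded by the free one.

Finally, $|\nabla\chi|^2\le w$, and by Hardy's inequality

$$
\sum_pw(x_p)V_p\ge\mathcal V-\sum_iw(y_i)U_\nu(y_i)\ge\mathcal V-\tfrac14\mathcal T-C\mathcal N_{\rm e}.
$$

Adding (3.10) to the average of (3.11) proves the claim. ∎

For the insertion estimate, let

$$
m=\sup_{x'\in\Lambda}\int_{B(x',1)}\rho_{\rm e},
$$

which is finite for each $L$.

**Lemma 3.6.** *We have $\langle\mathcal P\rangle\le C(1+m)|w|+C\langle\mathcal R_{\rm e}+\mathcal R_{\rm n}\rangle$.*

*Proof.* Fix $y\in\Lambda^\circ$. Put $\Phi=(\eta*\phi)(y)$, and let $n=n(y)$ be the number of particles in $B(y,2)$. Adding one particle changes $\Phi$ by at most $C$. Moreover,

$$
\Bigl\langle\sum_i|\nabla_{y_i}\Phi|^2\Bigr\rangle\le C\int\frac{\rho_{\rm e}(y')}{(1+|y'-y|)^4}\,dy'\le Cm.\tag{3.12}
$$

Let $g(t)=t_+/\sqrt{1+|t|}$. This function is Lipschitz and satisfies

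$$
g(t)^2\le|t|,\qquad t\,g(t)^2\ge t_+^2-|t| .
$$

We treat the two signs of $\Phi$ separately.

*Negative part.* We insert a nucleus $\xi$ of a fixed solvent species $a$. Let $n_1(X)$ be the number of nuclei in $B(y,1)$. Use (3.8) with

$$
\mathsf A=G:=g(-\Phi),\qquad H'=H_\nu(X\cup\xi),\qquad s=\log(1+n_1(X)),
$$

where $\Phi$ is computed without $\xi$. Note that $H'=H_\nu(X)+Z_a(\phi+U_\nu)(x_\xi)$. Average over $x_\xi$ with density $\eta(x_\xi-y)$. Since $\eta*U_\nu\le C$, identity (3.9) gives

$$
W_\nu(X)\bigl\langle G^2(-\beta Z_a\Phi-C-s)-\beta|\nabla G|^2\bigr\rangle_X\le\int\frac{\eta(x_\xi-y)}{n_1(X\cup\xi)}\,W_\nu(X\cup\xi)\,\langle C+|\Phi|\rangle_{X\cup\xi}\,dx_\xi .
$$

On the right, $\Phi$ includes $\xi$. Multiply by $\pi(X)/\Xi(\nu)$ and integrate over $X$. By (2.1) and the bound $\sum_{\xi\in X}\eta(x_\xi-y)\le Cn_1(X)$, the right-hand side becomes at most $C\langle1+|\Phi|\rangle$. Using (3.12), we get

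$$
\langle\Phi_-^2\rangle\le C\bigl\langle(1+|\Phi|)(1+\log(1+n))\bigr\rangle+Cm.\tag{3.13}
$$

*Positive part.* We insert an electron in a hole between the other particles, so that no exchange terms arise. The dependence on the nearest particle recalls Dyson's trial function for hard spheres [7].

Fix $y'\in B(y,1)$, not the position of a nucleus. For electron positions $Y$, let $d=d(Y)$ be the minimum of $1$ and the distance from $y'$ to the nearest particle. Choose a real radial function $\psi_0\in C_c^\infty(B(0,1))$ of unit $L^2$ norm, and set

$$
F(y_0,Y)=d^{-3/2}\,\psi_0\bigl((y_0-y')/d\bigr).
$$

Give the new electron spin up, and define

$$
(J\psi)(y_0,\dots,y_N)=\frac1{\sqrt{N+1}}\sum_{i=0}^N(-1)^iF(y_i,Y^{(i)})\,\psi(Y^{(i)}),
$$

where $Y^{(i)}$ omits the $i$-th variable. Wherever the $i$-th term is nonzero, $y_i$ is strictly the closest electron to $y'$. The terms thus live on disjoint sets, and $J$ is an isometry between the antisymmetric spaces.

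We compute the energy of $J\psi$ term by term. Since $\int F^2dy_0=1$ for all $Y$, the cross term in $\int|\nabla(F\psi)|^2$ vanishes. Since $\sum_i|\nabla_{y_i}d|^2\le1$, we have $\int|\nabla F|^2dy_0\le Cd^{-2}$, where the gradient is in all variables. The charge of the new electron is radial about $y'$ and lies in a ball free of other particles. By Newton's theorem, its interaction with them is exactly $-\phi(y')$. Its interaction with $\nu$ is nonpositive. Therefore, as forms,

$$
J^*H_\nu(X)J\le H_\nu(X)-\phi(y')+Cd^{-2}.\tag{3.14}
$$

This computation is valid for smooth functions vanishing near the sets $\{y_i=y'\}$. Such functions are dense in the form domain, and Hardy's inequality extends (3.14) to all of it.

Now put $G=g(\Phi)$. We have $G(Y^{(i)})^2\le C+|\Phi|$, with $\Phi$ evaluated on all $N+1$ electrons. Thus $(C+|\Phi|)^{-1/2}JG$ is a contraction, which means that $JG^2J^*\le C+|\Phi|$. Use (3.8) with $\mathsf A=JG$, $H'=H_\nu(X)$ and $s=0$. Together with (3.9) and (3.14), it gives

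$$
\beta\bigl\langle G^2\bigl(\phi(y')-Cd^{-2}\bigr)-|\nabla G|^2\bigr\rangle_X\le\langle C+|\Phi|\rangle_X .
$$

Average over $y'$ with density $\eta(y'-y)$. This turns $\phi(y')$ into $\Phi$. For $t\le1$, the set of $y'\in B(y,1)$ with $d<t$ has volume at most $C\min\{1,nt^3\}$. So the average of $d^{-2}$ is at most $C(1+n^{2/3})$. Hence

$$
\langle\Phi_+^2\rangle\le C\bigl\langle(1+|\Phi|)(1+n^{2/3})\bigr\rangle+Cm.\tag{3.15}
$$

*Conclusion.* Add (3.13) and (3.15), and absorb the terms linear in $|\Phi|$. The result is

$$
\bigl\langle(\eta*\phi)(y)^2\bigr\rangle\le C\bigl(1+m+\langle n(y)^{4/3}\rangle\bigr).
$$

If $l$ disjoint balls have centers in $B(y,2)$ and radii $s_1,\dots,s_l\le1$, then $\sum s_i^3\le C$. Hölder's inequality then gives $l^{4/3}\le C\sum s_i^{-1}$. Apply this to the electrons with radii $r_i$, and separately to the nuclei with radii $D_\xi/2$. We obtain $\int w\,n^{4/3}\le C(\mathcal R_{\rm e}+\mathcal R_{\rm n})$, and the lemma follows. ∎

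*Proof of Theorem 3.1.* Combine (3.4) with Lemmas 3.5 and 3.6. Fix $\kappa$ so small that the resulting term $C\kappa\langle\mathcal R_{\rm n}\rangle$ is at most $\frac18\langle\mathcal R_{\rm n}\rangle$. From now on $|w|\le C$, and

$$
\Bigl\langle\frac{\mathcal T}4+\frac{\mathcal E}{8\pi}+\frac{\mathcal R_{\rm n}}8+b\,\mathcal N_{\rm n}\Bigr\rangle\le C\langle\mathcal R_{\rm e}+\mathcal N\rangle+C_b(1+m).
$$

By Lemma 3.3, the first term on the right is at most $\frac18\langle\mathcal T\rangle+C'\langle\mathcal N_{\rm n}\rangle+C'$, with $C'$ independent of $b$. Take $b=C'+1$. Using Lemmas 3.3 and 3.6 once more, we obtain

$$
\langle\mathcal T+\mathcal E+\mathcal N+\mathcal P\rangle+\int w\rho_{\rm e}^{5/3}\le C(1+m).\tag{3.16}
$$

This holds for every center $x\in\Lambda$. By Hölder's inequality, $m^{5/3}\le C(1+m)$, and so $m\le C$.

The ball $B(x,10)$ contains a unit ball lying in $\Lambda^\circ$. Poincaré's inequality and (3.3) therefore give

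$$
\int_{B(x,10)}\phi^2\le C(\mathcal E+\mathcal N+\mathcal P).
$$

Let $\bar\phi_\nu(y)=\langle\phi(y)\rangle$ be the mean potential. We have shown that

$$
\|\bar\phi_\nu\|_{L^2(B(x,2))}+\|\rho_{\rm e}\|_{L^{5/3}(B(x,2))}\le C,\qquad x\in\Lambda.\tag{3.17}
$$

Let $\rho_{\rm n}\ge0$ be the mean charge density of the nuclei, which is bounded for each fixed $L$. Then $\bar\phi_\nu$ is continuous and $-\Delta\bar\phi_\nu=4\pi(\rho_{\rm n}-\rho_{\rm e})$. The mean value formula and (3.17) give

$$
\bar\phi_\nu(x)\ge\frac3{4\pi}\int_{B(x,1)}\bar\phi_\nu-\int_{B(x,1)}\frac{\rho_{\rm e}(y)}{|x-y|}\,dy\ge-C.\tag{3.18}
$$

For any two test charges, the Peierls–Bogoliubov and Jensen inequalities imply

$$
-\beta\int\bar\phi_\nu\,d(\nu'-\nu)\le\log\frac{\Xi(\nu')}{\Xi(\nu)}\le-\beta\int\bar\phi_{\nu'}\,d(\nu'-\nu).\tag{3.19}
$$

By (2.1), the mean density of species $a$ at $x$ is at most $C\,\Xi(\nu+Z_a\delta_x)/\Xi(\nu)$. This is bounded by (3.19) and (3.18), applied with $M+Z_a$ in place of $M$. Part (2) follows.

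We now know that $\Delta\bar\phi_\nu$ is bounded in $L^{5/3}(B(x,2))$. By (3.17), the interior $W^{2,5/3}$ estimate and the embedding $W^{2,5/3}\subset C^{0,1/5}$,

$$
\|\bar\phi_\nu\|_{C^{0,1/5}(B(x,1))}\le C,\qquad x\in\Lambda .
$$

Inserting this in (3.19) proves parts (1) and (3). ∎

### 3.3 Proofs of Theorems 2.1–2.4

Let $\Theta$ be a compact neighborhood of $\theta_0$. For $Q=0$ and any species $a$, identity (2.1) gives

$$
\frac{\partial P_L}{\partial z_a}=\frac1{L^3}\int_\Lambda\frac{\Xi(Z_a\delta_x)}{\Xi(0)}\,dx\in[C^{-1},C],\qquad(\theta,z)\in\Theta\times[0,1]^{\mathcal S}.\tag{3.20}
$$

The same bounds hold for the difference quotients of $P$.

*Proof of Theorem 2.1.* We first define the cluster count of Section 1.3. Let $r$ be the reciprocal of a large integer, and partition $\Lambda$ into cubic cells $\Gamma$ of side $r$. For $j\in\mathcal S$, use (H) to write

$$
Z_j=Z_{a_1}+\dots+Z_{a_n},\qquad a_l\in\mathcal A .
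$$

In each cell choose subcubes $\Gamma_1,\dots,\Gamma_n$ of side $r/(2n)$, at mutual distance at least $r/(2n)$. For $x_l\in\Gamma_l$, the internal repulsion of the cluster satisfies

$$
E_{\rm cl}=\sum_{l<l'}\frac{Z_{a_l}Z_{a_{l'}}}{|x_l-x_{l'}|}\le\frac Cr .
$$

Let $z_a^0$ be the solvent fugacities in $\theta_0$. If $X\cap\Gamma$ consists of exactly $n$ nuclei, the $l$-th of species $a_l$ and at $x_l\in\Gamma_l$, set

$$
Q_{j,\Gamma}(X)=r^3\,e^{\beta_0E_{\rm cl}}\prod_{l=1}^n\frac1{z^0_{a_l}|\Gamma_l|}.\tag{3.21}
$$

Otherwise set $Q_{j,\Gamma}(X)=0$. Then $0\le Q_{j,\Gamma}\le b_r$ for some $b_r\ge1$ independent of $L$.

For $t\in\mathbb R^{\mathcal S}$ with $|t|\le r/b_r$, let

$$
Q=\sum_jt_j\sum_\Gamma Q_{j,\Gamma}.
$$

Any change of $X$ within one cell changes $Q$ by at most $r$, so $Q$ is admissible. Define $P_{L,r}(\theta,z,t)=L^{-3}\log\Xi(0)$ with this $Q$. Note that $P_{L,r}(\theta,z,0)=P_L(\theta,z)$.

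We claim that $z_j$ and $t_j$ have almost the same effect. Let $|\theta-\theta_0|\le r^2$ and $z\in[0,1]^{\mathcal S}$. In what follows, the constants are independent of $r$ and $L$. By (2.1),

$$
\frac{\partial P_{L,r}}{\partial z_j}=\frac{e^{O(r)}}{L^3}\int_\Lambda\frac{\Xi(Z_j\delta_x)}{\Xi(0)}\,dx.\tag{3.22}
$$

To compute the derivative in $t_j$, apply (2.1) to each of the $n$ nuclei of a cluster. Put $\nu=\sum_lZ_{a_l}\delta_{x_l}$, and let $\mathbb P_\nu$ be the law of $X$ in the presence of this test charge. Adding the cluster to $X$ turns $H(X)$ into $H_\nu(X)+E_{\rm cl}$. The weight (3.21) cancels the factor $e^{-\beta E_{\rm cl}}\prod_lz_{a_l}$ up to $e^{O(r)}$, because $|\theta-\theta_0|\le r^2$. Hence

$$
\frac{\partial P_{L,r}}{\partial t_j}=\frac{e^{O(r)}}{L^3}\sum_\Gamma r^3\int_{\Gamma_1\times\dots\times\Gamma_n}\frac{\Xi(\nu)}{\Xi(0)}\;\mathbb P_\nu(X\cap\Gamma=\emptyset)\prod_l\frac{dx_l}{|\Gamma_l|}.\tag{3.23}
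$$

By Theorem 3.1(2), the probability in (3.23) is $1-O(r^3)$. By Theorem 3.1(3), $\Xi(\nu)=\Xi(Z_j\delta_x)\,e^{O(r^{1/5})}$ for every $x\in\Gamma$. Together with Theorem 3.1(1), this shows that both derivatives lie in $[C^{-1},C]$ and that

$$
\Bigl|\frac{\partial P_{L,r}}{\partial z_j}-\frac{\partial P_{L,r}}{\partial t_j}\Bigr|\le Cr^{1/5}.
$$

Integrating along the segment from $(z,0)$ to $(0,z)$ eliminates the solute:

$$
|P_L(\theta,z)-P_{L,r}(\theta,0,z)|\le Cr^{1/5}|z|\qquad\text{if }|\theta-\theta_0|\le r^2,\ |z|\le r/b_r.\tag{3.24}
$$

The function $(\theta,t)\mapsto P_{L,r}(\theta,0,t)$ is convex by Hölder's inequality. It is bounded near $(\theta_0,0)$, uniformly in $L$. Along a further subsequence, it therefore converges to a convex function $P^{(r)}$ on a full neighborhood of $(\theta_0,0)$. We have $P^{(r)}(\theta,0)=P_0(\theta)$, and (3.24) passes to the limit.

Let $\mathscr K_r=\partial P^{(r)}(\theta_0,0)$, and let $h_r$ be the support function of this set. The bounds on the derivatives give

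$$
\mathscr K_r\subset\partial P_0(\theta_0)\times[C^{-1},C]^{\mathcal S}.
$$

Near an interior point of its domain, the increment of a finite convex function agrees to first order with the support function of its subdifferential. So (3.24) implies

$$
\limsup_{(\theta,z)\to(\theta_0,0)}\frac{|P(\theta,z)-P_0(\theta_0)-h_r(\theta-\theta_0,z)|}{|\theta-\theta_0|+|z|}\le Cr^{1/5}.
$$

Choose a sequence $r\downarrow0$ along which $\mathscr K_r$ converges in the Hausdorff metric to a compact convex set $\mathscr K$. The support functions then converge uniformly on the unit sphere, and (2.5) follows. Setting $z=0$ in (2.5) shows that the first projection of $\mathscr K$ has the same support function as $\partial P_0(\theta_0)$. The two sets are therefore equal. ∎

*Proof of Theorem 2.2.* If $z\in(0,1)^{\mathcal S}$, then (3.20) and (2.4) give $z_j/C\le c_j\le Cz_j$.

We check that small $c$ forces this case. Suppose that some $z_j$ exceeds $\frac12$. Put $z'_j=\min\{z_j,\frac12\}$ for all $j$, and let $c'$ belong to an equilibrium point at $(\theta,z')$. Monotonicity of subgradients gives $\sum_j(c_j-c_j')\log(z_j/z_j')\ge0$. So $c_j\ge c_j'\ge1/(2C)$ for some $j$, which is impossible for small $c$.

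Put $\delta=|\theta-\theta_0|+|z|$ and $D=P(\theta,z)-P_0(\theta_0)$. Fix $\lambda>0$ and apply (2.4) with $\theta'=\theta_0+\lambda(\theta-\theta_0)$ and $z'=\lambda z$. The maximum in (2.5) is positively homogeneous, so

$$
(\lambda-1)D+o(\delta)\ge(\lambda-1)\,u\cdot(\theta-\theta_0)+|c|\log\lambda .
$$

Taking $\lambda=1\pm\epsilon$, with $0<\epsilon<\frac12$, gives

$$
\bigl|D-u\cdot(\theta-\theta_0)-|c|\bigr|\le\epsilon|c|+o(\delta).
$$

As $\epsilon$ is arbitrary, this proves (2.6). Part (1) is the case $\theta=\theta_0$. Part (2) follows by comparing that case with (2.5). ∎

*Proof of Theorem 2.3.* Minimize $P(\theta,z)-\sum_jc_j\log z_j$ over the box $c_j/(2C)\le z_j\le2Cc_j$. By (3.20), the minimum is attained in the interior when $c$ is small. Thus $c$ is a subgradient in $\log z$. By the Hahn–Banach theorem, it extends to a subgradient in $(\theta,\log z)$. This proves existence.

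The $u_n$ are bounded because the convex functions $P(\cdot,z_n)$ are uniformly bounded near $\theta_0$. The ratios $c_{n,j}/z_{n,j}$ are controlled by Theorem 2.2. Pass to a subsequence with limit $(u,k)$. Then $z_n/|c_n|\to\zeta$, where $\zeta_j=\bar c_j/k_j>0$.

Let $h$ be the support function of $\mathscr K$. Apply (2.4) with $\theta'=\theta_0+|c_n|\vartheta'$ and $z'=|c_n|\zeta'$, and divide by $|c_n|$. By (2.5), in the limit we get

$$
h(\vartheta',\zeta')\ge h(\vartheta,\zeta)+u\cdot(\vartheta'-\vartheta)+\sum_j\bar c_j\log\frac{\zeta_j'}{\zeta_j}
$$

for all $\vartheta'$ and all positive $\zeta'$. The right-hand side is smooth and touches the convex function $h$ from below at $(\vartheta,\zeta)$. Its gradient there, which is $(u,k)$, is thus a subgradient of $h$. Equivalently, $(u,k)$ lies in $\mathscr K$ and maximizes $u'\cdot\vartheta+k'\cdot\zeta$ over $(u',k')\in\mathscr K$.

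Since $\log t\le t-1$, every $(u',k')\in\mathscr K$ satisfies

$$
u'\cdot\vartheta+\sum_j\bar c_j\log\frac{k_j'}{k_j}\le u'\cdot\vartheta+(k'-k)\cdot\zeta\le u\cdot\vartheta .
$$

So $(u,k)$ maximizes (2.8). ∎

*Proof of Theorem 2.4.* The positivity of $\rho_{a_0}^\pm$ follows from (3.20). Let $\Delta\beta$, $\Delta\alpha$ and $\Delta\mathsf p$ be the changes of $\beta$, $\alpha_{a_0}$ and $\mathsf p$ from their values at $(\theta_0,0)$. Put $\delta=|\Delta\beta|+|\Delta\alpha|+|z_n|$.

In both cases of the theorem $\Delta\beta\,\Delta\mathsf p=0$, so the left-hand side of (2.6) equals $\mathsf p_0\Delta\beta+\beta_0\Delta\mathsf p$. Apply (2.6) to each phase and multiply by $v^\pm$:

$$
v^\pm(e^\pm+\mathsf p_0)\Delta\beta+\beta_0v^\pm\Delta\mathsf p-\Delta\alpha=x_n^\pm+o(\delta).\tag{3.25}
$$

Subtracting the two relations gives

$$
\ell\,\Delta\beta+\beta_0(v^+-v^-)\Delta\mathsf p=x_n^+-x_n^-+o(\delta).\tag{3.26}
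$$

In either case, (3.26) shows that $\Delta\beta$ and $\Delta\mathsf p$ are $O(|z_n|)+o(\delta)$. By (3.25), so is $\Delta\alpha$. Hence $\delta=O(|z_n|)=O(x_n^+)$. Now (2.9) and (2.10) follow from (3.26) and the identity $T_n-T_0=-T_nT_0\Delta\beta$. ∎

*Proof of Proposition 2.5.* The weighted geometric mean is concave, and $\mathscr K$ is compact and convex. So $\mathfrak s$ is positive, concave and upper semicontinuous on $[0,1]$, and hence continuous. By Theorem 2.3, every limit point of $u_n$ equals $u(\lambda)$ for a maximizer $\lambda$ of the concave function $\lambda\tau+\log\mathfrak s(\lambda)$.

If there were two maximizers, $\mathfrak s$ would be a positive multiple of $e^{-\tau\lambda}$ between them. For $\tau\neq0$ this contradicts concavity. The maximizer is thus unique, and so it depends continuously on $\tau$. Comparing the maxima at two values $\tau$ and $\tau'$ gives $(\tau-\tau')(\lambda(\tau)-\lambda(\tau'))\ge0$.

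Finally, concavity gives $\mathfrak s'(0+)\ge\mathfrak s(1)-\mathfrak s(0)\ge\mathfrak s'(1-)$. Under (2.11), the function $\lambda\tau+\log\mathfrak s(\lambda)$ therefore has positive slope at $0$ and negative slope at $1$. Its maximizer lies in $(0,1)$. ∎
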